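# Two short proofs of the Nguyen–Pak theorem on short Presburger arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Pak proved that, assuming Kannan's partition theorem (KPT), short Presburger sentences can be decided in polynomial time, and solutions of short formulas can be counted in polynomial time. We give a direct proof from two closure properties of sets of integers described interval by interval. Nguyen and Pak later showed that KPT is false, which gives a second, vacuous proof. We simplify that route too, with an explicit counterexample of six inequalities in four variables.

## 1. Introduction

### The theorems

A *short formula* has the form

$$F(x_1,\dots,x_f)\;=\;Q_{f+1}x_{f+1}\cdots Q_dx_d\ \ \Phi(x_1,\dots,x_d).$$

The variables range over $\mathbb Z$, each $Q_i$ is $\exists$ or $\forall$, and $\Phi$ is a Boolean combination of integer linear inequalities. The numbers of variables, inequalities and Boolean operations are fixed. The input is the list of coefficients, in binary. Quantifiers need not alternate, so blocks of variables are included. A *short sentence* is the case $f=0$.

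The main results of [NP1] are the following.

**Theorem A.** *Assuming KPT, short sentences can be decided in polynomial time.*

**Theorem B.** *Assuming KPT, the number of solutions of a short formula (possibly $\infty$) can be computed in polynomial time.*

### The hypothesis

KPT is the following assertion from [Ka], in the form used in [NP1]. Fix $n$ and $q$. Let $A\in\mathbb Z^{m\times n}$ be such that $K_b=\{x:Ax\le b\}$ is bounded for every $b$, and let $W\subseteq\mathbb R^m$ be a $q$-dimensional rational polyhedron. Then in polynomial time one can partition $W$ into polynomially many rational convex polyhedra, possibly with open facets, and list for each piece at most $n^{4n}$ pairs of rational affine maps $T:\mathbb R^m\to\mathbb R^n$, $U:\mathbb Z^n\to\mathbb Z^n$. If $b$ lies in the piece and $K_b$ contains an integer point, then $K_b$ contains $U\lfloor T(b)\rfloor$ for one of the listed pairs.

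We need only systems $Ax\le\alpha z+\nu$ with one integer parameter $z$. Call such a system *bounded* if $Ax\le0$ implies $x=0$. A *test map* is a map $\tau(z)=U\lfloor T(z)\rfloor$, where $T:\mathbb R\to\mathbb R^n$ and $U:\mathbb Z^n\to\mathbb Z^n$ are rational affine maps. A family of test maps is *complete* on a set $J$ if, whenever $z\in J$ and the system has an integer solution at $z$, one of the points $\tau(z)$ is a solution.

Taking $W$ to be the segment traced by $\alpha z+\nu$, KPT gives:

> **(K)** For fixed $m,n$ there are a constant $c$ and a polynomial-time algorithm that, given a bounded $m\times n$ system and a finite interval $I$ of integers, partitions $I$ into intervals and lists a complete family of at most $c$ test maps on each.

### Previous work

Two routes to Theorems A and B are known.

**The direct route** [NP1] first bounds the quantifiers, citing Grädel (see [G]). Three reductions, including a convex-hull lifting of a union of polytopes, then bring the sentence to a "disassociated form". The induction treats the outermost and innermost quantifiers together, with Kannan's $\forall\exists$ algorithm as its base case. Counting uses the Barvinok–Woods projection theorem [BW] and a variant of the Hadamard product of generating functions.

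**The vacuous route** is the refutation of KPT in [NP2, §10]. It derives a structure theorem for one-parameter programs from KPT and contradicts it using the geometry of continued fractions. The same paper shows that deciding short $\exists\forall\exists$ sentences is NP-complete. So the hypothesis of Theorem A cannot be dropped unless $\mathsf P=\mathsf{NP}$. The weaker partition theorem of Eisenbrand and Shmonin [ES], whose pieces need not be convex, is unaffected.

### What is new

We give a simpler proof along each route. The two proofs are independent, and each gives Theorems A and B in full.

1. **A constructive proof (§2).** We represent sets of integers by *tables*, and show that tables are closed under complement and under deleting the last digit. Quantifiers are then removed from the inside out, with no normal form and no separate base-case algorithm. Theorem A uses nothing beyond (K). Theorem B also uses Barvinok's algorithm for counting integer points in a polytope, but no projection theorem and no operations on generating functions. The argument does not exploit the falsity of KPT, and it has unconditional content (Remark 4).

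2. **An elementary refutation of KPT (§4).** The counterexample is a single explicit system. Its verification uses only the pigeonhole principle and the irrationality of $\sqrt2$.

Several ideas are borrowed. Packing variables into digits, and the observation that few blocks straddle a breakpoint, come from [NP1]. Expressing infeasibility through test points is due to Kannan. The plan of periodically repeating a midpoint-free set of infeasible parameters comes from [NP2], and the parity argument is of the kind familiar from Doignon's theorem [D]. Lemma 3 is standard [C, RL, G]; we prove it in §3 to keep the paper self-contained.

## 2. The constructive proof

In this section we assume (K), and intervals are intervals of integers. The notation $O(1)$ and the word "short" refer to bounds that depend only on the fixed shape of the input. Strict or rational inequalities between integer variables are tacitly rewritten as weak integer inequalities.

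A *label* is a short existential formula in one free variable $z$,

$$\exists x\ \ \Psi(z,x),$$

where $x$ is a vector and $\Psi$ is quantifier-free. We require $\Psi$ to contain, as conjuncts, explicit upper and lower bounds on each coordinate of $x$. The constants "true" and "false" are labels, using a dummy variable.

A *table* for a set $S\subseteq[0,N)$ is a partition of $[0,N)$ into intervals, each carrying a label that defines $S$ on that interval. The number of intervals is not required to be $O(1)$.

**Lemma 1 (complement).** *Given a table for $S\subseteq[0,N)$, one can in polynomial time test membership in $S$ and compute a table for $[0,N)\setminus S$.*

*Proof.* Consider an interval $I$ with label $\exists x\,\Psi(z,x)$. Write $\Psi$ as a disjunction of $O(1)$ linear systems, each containing the bounds on $x$. Apply (K) to each system and cut $I$ at all the resulting breakpoints. On each resulting interval $J$ we have test maps $U_j\lfloor T_j(z)\rfloor$, for $1\le j\le s=O(1)$, such that

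$$z\in S\iff\bigvee_{j=1}^s\Psi\bigl(z,\,U_j\lfloor T_j(z)\rfloor\bigr)\qquad(z\in J).\tag{1}$$

This tests membership. It also shows that, for $z\in J$,

$$z\notin S\iff\exists u_1,\dots,u_s\ \bigwedge_{j=1}^s\Bigl(0\le T_j(z)-u_j<1\ \wedge\ \neg\Psi\bigl(z,U_j(u_j)\bigr)\Bigr),$$

where the vector inequalities are coordinatewise. Add the bounds on $u_j$ given by the values of $\lfloor T_j\rfloor$ at the two ends of $J$. The right-hand side is then a label. ∎

**Lemma 2 (deleting the last digit).** *Given $M$ and a table for $S\subseteq[0,NM)$, one can compute in polynomial time a table for $S'=\{\lfloor z/M\rfloor:z\in S\}\subseteq[0,N)$.*

*Proof.* We have $w\in S'$ exactly when the block $B_w=[Mw,Mw+M)$ meets $S$. Suppose the table has $r$ intervals. If the interval $I$ has label $\exists x\,\Psi_I(z,x)$, then "$B_w$ meets $S\cap I$" is expressed by the label

$$\psi_I(w)\;=\;\exists y,x\ \bigl(0\le y<M\ \wedge\ Mw+y\in I\ \wedge\ \Psi_I(Mw+y,x)\bigr).$$

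The integers $w$ with $B_w\subseteq I$ form an interval, possibly empty. Give it the label $\psi_I$.

Every remaining block straddles one of the $r-1$ boundaries between intervals, so at most $r-1$ values of $w$ remain. For each of them, evaluate every $\psi_I(w)$ by Lemma 1, regarding $\psi_I$ as a table with one interval. Label $\{w\}$ "true" if some $\psi_I(w)$ holds, and "false" otherwise. ∎

We also use the usual bound on quantifiers, which does not depend on (K).

**Lemma 3.** *Given a short formula $\psi(x,y)$, with $y$ a single variable, and an integer $R\ge0$, one can compute in polynomial time an integer $R'$ with the following property. For $\|x\|_\infty\le R$, restricting $y$ to $|y|\le R'$ changes the truth value of neither $\exists y\,\psi$ nor $\forall y\,\psi$.*

**Proof of Theorem A.** Apply Lemma 3 to each quantifier, from the outermost inwards, and translate the variables. Each $x_i$ now ranges over an interval $[0,M_i)$, with $M_i$ computed in polynomial time. Put

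$$z_0=0,\qquad z_i=M_iz_{i-1}+x_i.$$

The linear form $z_i$ encodes the tuples $(x_1,\dots,x_i)$ bijectively by the integers in $[0,M_1\cdots M_i)$. Let $S_i$ be the set of codes of tuples satisfying $Q_{i+1}x_{i+1}\cdots Q_dx_d\,\Phi$.

The set $S_d$ has a table with one interval, labelled

$$\exists x_1,\dots,x_d\ \Bigl(\,\bigwedge_i\, 0\le x_i<M_i\ \wedge\ z=z_d(x_1,\dots,x_d)\ \wedge\ \Phi(x_1,\dots,x_d)\Bigr).$$

If $Q_i=\exists$, then $S_{i-1}=\{\lfloor z/M_i\rfloor:z\in S_i\}$, and Lemma 2 gives a table for it. If $Q_i=\forall$, use $\forall=\neg\exists\neg$ and apply Lemma 1 before and after Lemma 2.

After at most $3d=O(1)$ polynomial-time steps we have a table for $S_0\subseteq\{0\}$. The sentence is true exactly when $0\in S_0$, which Lemma 1 tests. ∎

**Proof of Theorem B.** We use Barvinok's theorem [B]: *in fixed dimension, the number of integer points of a rational polytope given by inequalities can be computed in polynomial time.*

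By Theorem A, decide the sentence $\exists\rho\,\forall x\,(F(x)\to\|x\|_\infty\le\rho)$, whose prenex form is short. If it is false, output $\infty$. Otherwise Lemma 3 bounds a valid $\rho$, and so gives a box containing all solutions. Run the preceding construction with the free variables restricted to this box, and stop at $S_f$. We must compute $|S_f|$.

Refine the table for $S_f$ as in Lemma 1. On each interval $J$, formula (1) puts $S_f\cap J$ in bijection with the integer tuples $(z,u_1,\dots,u_s)$ satisfying

$$z\in J,\qquad 0\le T_j(z)-u_j<1\ \ (1\le j\le s),\qquad\bigvee_j\Psi\bigl(z,U_j(u_j)\bigr).$$

Indeed, $z$ determines every $u_j$. Split these tuples according to the truth values of the $O(1)$ inequalities in the last condition. Each of the $O(1)$ parts is the set of integer points of a polytope of dimension $O(1)$. Count each part by Barvinok's theorem, and sum over all parts and all $J$. ∎

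**Remark 4 (unconditional form).** Replace (K) by any oracle that returns a partition with a complete family of $O(1)$ test maps on each interval, with no limit on the number of intervals. Such partitions always exist: take singletons and constant maps. The proofs above then give correct algorithms whose running time is polynomial in the input length plus the total length of the oracle's answers.

## 3. Proof of Lemma 3

This is Cooper's elimination [C], keeping track only of the coefficients.

Let $\Lambda$ be a finite set of integer linear forms and $M$ a positive integer. Say that a formula has *type* $(\Lambda,M)$ if it is equivalent to a Boolean combination, of any length, of

- inequalities $\ell\ge c$ with $\ell\in\Lambda$, $c\in\mathbb Z$ and $|c|\le M$, and
- conditions that depend only on the residues of the variables modulo $M$.

A short quantifier-free formula has an evident type with $|\Lambda|=O(1)$. Negation preserves types.

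Let $\psi(x,y)$ have type $(\Lambda,M)$. Add the form $y$ to $\Lambda$, write the forms as $\ell_i=a_iy+\lambda_i(x)$, and put $D=\prod_{a_i\ne0}|a_i|$. For fixed $x$, call a real number $y$ a *threshold* if $\ell_i(x,y)=c$ for some $i$ with $a_i\ne0$ and some integer $c$ with $|c|\le M$.

If $\exists y\,\psi$ holds, take a witness closest to the set of thresholds. Its distance from that set is at most $M$. Otherwise a step of length $M$ towards the nearest threshold would change no inequality and no residue, and would give a closer witness. So some witness satisfies

$$a_iy+\lambda_i(x)=e\qquad\text{for some } i,e \text{ with } a_i\ne0,\ \ |e|\le2DM.\tag{2}$$

Hence $\exists y\,\psi$ is equivalent to the disjunction, over these $i$ and $e$, of

$$a_i\mid e-\lambda_i(x)\quad\wedge\quad\psi\bigl(x,\,(e-\lambda_i(x))/a_i\bigr).$$

Here the divisibility and residue conditions depend only on $x$ modulo $DM$. An inequality $\ell_j\ge c$, multiplied by $a_i^2$, becomes

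$$a_i^2\lambda_j(x)-a_ia_j\lambda_i(x)\ \ge\ a_i^2c-a_ia_je.$$

The right side has absolute value at most $3D^3M$. Thus $\exists y\,\psi$ has type

$$\bigl(\{a_i^2\lambda_j-a_ia_j\lambda_i\}_{i,j},\ \ 3D^3M\bigr).$$

By induction on the number of quantifiers, a type of any short formula can be computed with $O(1)$ arithmetic operations. The long disjunctions are never written down.

Finally, apply (2) to $\psi$ and to $\neg\psi$. It shows that we may take $R'=2DM+R\max_i\|\lambda_i\|_1$, where $\|\lambda_i\|_1$ is the sum of the absolute values of the coefficients of $\lambda_i$. ∎

## 4. The second proof: a small counterexample to KPT

Let $L\ge2$, $N=16^L$ and $\theta=\lfloor\sqrt2\,N^3\rfloor/N^3$. For an integer parameter $z$, write $t=z/(8N)$, and consider the following system in integer variables $p,a,x,y$:

$$1\le x\le a\le N,\qquad|\theta x-y|\ \le\ t-Np-a\ \le\ \tfrac12.\tag{3}$$

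It consists of six linear inequalities and has bit length $O(L)$ after clearing denominators. It is bounded: its homogeneous version forces $x=a=0$, and then $p=y=0$.

**Theorem C.** *Suppose $L>96^c$. Any partition of the integers $0\le z\le8N^3$ into intervals, each having a complete family of at most $c$ test maps for (3), has at least $16^L$ intervals.*

For fixed $c$, this number is exponential in the input length. So (K) and KPT are false, and Theorems A and B follow vacuously.

*Proof.* We use $t$ as the parameter, and call $t$ *feasible* if (3) has an integer solution.

Suppose $t=Np+a+b$, with $p,a$ integers, $1\le a\le N$ and $0\le b\le\frac12$. Any solution of (3) must use these same values of $p$ and $a$. So $t$ is feasible exactly when

$$|\theta x-y|\le b\quad\text{for some integers }x,y\text{ with }1\le x\le a.\tag{4}$$

Fix an integer $p$ and put

$$t_i=Np+16^i+\frac1{4\cdot16^i}\qquad(1\le i\le L).$$

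These points correspond to even integers $z$, so their pairwise midpoints also correspond to integers $z$.

*Step 1: each $t_i$ is infeasible.* Here $a=16^i$ and $b=1/(4a)$. If (4) held, then

$$|\sqrt2x-y|\le\frac1{4a}+\frac a{N^3}\le\frac5{16a},\qquad|\sqrt2x+y|\le2\sqrt2\,a+\frac5{16a}<3a.$$

Multiplying gives $|2x^2-y^2|<1$. This is impossible, since $x\ge1$ and $\sqrt2$ is irrational.

*Step 2: for $i<j$, the midpoint of $t_i$ and $t_j$ is feasible.* Here $a=(16^i+16^j)/2$ and $b=(16^{-i}+16^{-j})/8$, so $ab\ge16^{j-i}/16\ge1$. By Dirichlet's pigeonhole argument, two of the $a+1$ numbers $0,\theta,\dots,a\theta$ have fractional parts less than $1/a\le b$ apart. Their difference gives (4).

*Step 3: no family of at most $c$ test maps is complete on an interval containing $t_1,\dots,t_L$.* For each test map $\tau=U\lfloor T(\cdot)\rfloor$ in the family, record two things about $t_i$:

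- the vector $\lfloor T(t_i)\rfloor\in\mathbb Z^4$ modulo $2$;
- one of the six inequalities that $\tau(t_i)$ violates at $t_i$, which exists by Step 1.

There are at most $(2^4\cdot6)^c=96^c<L$ possible records. So two distinct points $t_i,t_j$ have the same record. Let $\bar t$ be their midpoint.

For each $\tau$, the average $\bar u$ of $\lfloor T(t_i)\rfloor$ and $\lfloor T(t_j)\rfloor$ is an integer vector, and $T(\bar t)-\bar u\in[0,1)^4$. Thus $\lfloor T(\bar t)\rfloor=\bar u$, and $\tau(\bar t)$ is the average of $\tau(t_i)$ and $\tau(t_j)$. It therefore violates the recorded inequality at $\bar t$. So every test map fails at $\bar t$, although $\bar t$ is feasible by Step 2.

*Step 4: counting intervals.* As $p$ runs through $0,\dots,N-1$, the point $t_1$ takes $N$ values in the range $0\le t\le N^2$. An interval containing two of them contains all of $t_1,\dots,t_L$ for the smaller value of $p$, which Step 3 forbids. So the partition has at least $N=16^L$ intervals. ∎
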